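\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\la}{\lambda}
\newcommand{\ula}{{\underline{\lambda}}}
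\newcommand{\wo}{\overline{w}_0}
\newcommand{\oc}{\overline{c}}

\begin{document}

\title{\bf Canonical bases and gauge fixing on schemes of bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple simply-connected group of type $A$, $D$, $E$. The coordinate ring of the scheme of $(G,c)$-bands has a basis given by the simple modules in the category $\OO$ of shifted quantum affine algebras, or of shifted Yangians. We prove that this basis contains Kashiwara's upper global basis of $\C[G]$, as expected by Francone and Leclerc. We then show that gauge fixing embeds every ring of finite bands in the Grothendieck ring of finite-dimensional modules over the unshifted algebra, and sends simple classes to simple classes. Thus every tensor product multiplicity of the shifted theory is a multiplicity of the unshifted one. For Yangians we lift this embedding to an exact and fully faithful functor, defined on the modules of a truncated category $\OO$ on which the centre of the category acts semisimply.
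\end{abstract}

{\small \tableofcontents}

\section{Introduction}

Canonical bases of coordinate rings often turn out to be bases of simple modules. Let $G$ be a simple simply-connected complex algebraic group of type $A$, $D$, $E$, with Lie algebra $\g$ and maximal unipotent subgroup $U$. Hernandez and Leclerc \cite{HL2} realized the dual canonical basis of $\C[U]$ by simple objects of a category $\CC_\Z$ of finite-dimensional modules over the quantum affine algebra $U_q(\widehat\g)$. The ring $\C[G]$ also has a canonical basis $\bB(G)$, the specialization at $q=1$ of Kashiwara's upper global basis \cite{K1}. In this paper we realize $\bB(G)$ by simple modules in two ways, first over shifted algebras and then over $U_q(\widehat\g)$ itself. The passage from the first realization to the second applies to all simple modules of the shifted category~$\OO$.

\smallskip
Both realizations use the schemes of bands of Francone and Leclerc \cite{FL}. Fix a Coxeter element $c$ of the Weyl group, with standard lift $\oc\in G$, and put $U(c^{-1})=U\cap c\,U^-c^{-1}$. A \emph{$(G,c)$-band} is a sequence $\bg=(g(s))_{s\in\Z}$ in $G$ such that
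\[
g(s)g(s+1)^{-1}\in U(c^{-1})\,\oc,\qquad (s\in\Z).
\]
Bands form an affine scheme $B(G,c)$, with coordinate ring $R(G,c)$, on which $G$ acts by right translation. Each projection $\pi_s:\bg\mapsto g(s)$ gives an embedding $\pi_s^*:\C[G]\to R(G,c)$. The images of the $\pi_s^*$ with $M\le s\le N$ generate the ring $R(G,c,M,N)$ of \emph{finite} bands.

Francone and Leclerc identified $R(G,c)$ with a cluster algebra of Geiss, Hernandez and Leclerc \cite{GHL}, and its invariant subring $R(G,c)^G$ with $\C\otimes K_0(\CC_\Z)$. Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW} then proved that
\[
R(G,c)\simeq \C\otimes K_0(\OO_\Z),
\]
where $\OO_\Z$ is the category of integral modules of finite length in the category $\OO$ of the shifted Yangians $Y_\nu(\g)$. One gets the same ring, with the same simple classes, from shifted quantum affine algebras. We denote by $\BB$ the basis of $R(G,c)$ formed by the simple classes.

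In \cite[\S8.5]{FL} it is expected that $\BB$ contains $\pi_s^*(\bB(G))$, and this is observed for $G=SL(2)$. We prove it for all $G$ and all $c$.

\begin{Thm}\label{ThmA}
\begin{itemize}
\item[(i)] For all $M\le N$, the ring $R(G,c,M,N)$ is spanned by a subset of $\BB$.
\item[(ii)] For all $s\in\Z$ we have $\BB\cap\pi_s^*(\C[G])=\pi_s^*(\bB(G))$.
\end{itemize}
\end{Thm}

The highest $\ell$-weights of the simple modules in (ii) are described in Proposition~\ref{prop-lweights}. Most of these modules are infinite-dimensional.

\smallskip
Let $h$ be the Coxeter number and let $\wo$ be the standard lift of the longest element of the Weyl group. For $t\in\Z$, every $G$-orbit of bands contains exactly one band with $g(t)=\wo$. This leads to the following definition.

\begin{Def}\label{def-gauge}
The gauge fixing homomorphism $\gamma_t:R(G,c)\to R(G,c)^G$ is given by
\[
\gamma_t(f)(\bg)=f\bigl(\bg\cdot g(t)^{-1}\wo\bigr).
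\]
\end{Def}

This map forgets the shift, and it is not induced by a specialization of the variables in $q$-characters. Nevertheless it respects simple classes.

\begin{Thm}\label{ThmB}
Let $M\le N$ and $t\le M-h-1$. Then
\[
\gamma_t: R(G,c,M,N)\longrightarrow R(G,c)^G=\C\otimes K_0(\CC_\Z)
\]
is injective, and it maps every simple class to the class of a simple finite-dimensional module over the unshifted algebra.
\end{Thm}

Any finite set of simple classes lies in some $R(G,c,M,N)$. So the whole multiplication table of the simple objects of $\OO_\Z$ occurs inside that of $\CC_\Z$ (Corollary~\ref{cor-mult}). Taking $M=N$, we find that for $k\ge h+1$ and $\beta\in\bB(G)$ the function
\[
\bg\mapsto \beta\bigl(g(s)g(s+k)^{-1}\wo^{-1}\bigr)
\]
is the class of a simple $U_q(\widehat\g)$-module (Corollary~\ref{cor-transfer}). For the generalized minors $\beta=\Delta_{\varpi_i,w_0(\varpi_i)}$ these are the Kirillov--Reshetikhin modules, by \cite[\S8.4]{FL}.

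\smallskip
Our last result lifts $\gamma_t$ to a functor. The simple objects of $\OO_\Z$ are distributed among the categories $\OO(\bx)_\nu$ of the truncated shifted Yangians, where $\nu$ is the shift and $\bx$ is a finite list of truncation parameters (see \S\ref{ssec-O}). Let $\OO(\bx)_\nu^\circ$ be the full subcategory of modules on which the centre of the category $\OO(\bx)_\nu$ acts semisimply. It is closed under subquotients, and it contains every module of $\OO(\bx)_\nu$ with only scalar endomorphisms, in particular every highest $\ell$-weight module.

\begin{Thm}\label{ThmC}
For all $\bx$ and $\nu$, and all sufficiently negative $t$, there is an exact and fully faithful functor
\[
\Gamma_t:\OO(\bx)^\circ_\nu\longrightarrow Y(\g)\mbox{\rm -mod}
\]
to the category of finite-dimensional modules over the ordinary Yangian, such that $[\Gamma_t(\sM)]=\gamma_t([\sM])$. Its essential image is closed under subquotients.
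\end{Thm}

The precise bound on $t$ is given in Section~\ref{sec-functor}.

\smallskip
We now compare these results with earlier work. Qin \cite{Q} constructed common triangular bases for double Bruhat cells, proved their positivity in symmetric type, and conjectured that in the case of $G$ one recovers Kashiwara's basis. This conjecture was proved by Fei and Liu \cite{FeL}. Their result concerns a basis defined by the cluster structure, whereas Theorem~\ref{ThmA} concerns the simple objects of $\OO_\Z$. We make no use of cluster algebras.

In type $A$, composing the functor of Arakawa and Suzuki \cite{AS} with that of Drinfeld sends simple modules of the BGG category $\OO$ to simple Yangian modules or to zero \cite{A}. Fujita \cite{Fu} proved a full faithfulness theorem for the first of these functors. The resulting character formulas are Kazhdan--Lusztig immanants, which are dual canonical basis elements \cite{Sk,CDFL}. Theorem~\ref{ThmC} and Corollary~\ref{cor-transfer} can be seen as analogues of these facts in all simply-laced types. In the opposite direction, Hernandez and Jimbo \cite{HJ} obtain prefundamental modules as limits of finite-dimensional ones. No limit is involved in Theorem~\ref{ThmB}.

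Our proofs rest on the description of $\OO(\bx)$ by Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWY}, on Webster's categorification of tensor products \cite{W1,W2}, and on \cite{KLLPW}. We combine these in Proposition~\ref{prop-ev}. The comparison of characters used there is already one of the tools of \cite{KLLPW}. The idea of the proof of Lemma~\ref{lem-coinv} comes from Lusztig's treatment of coinvariants \cite[Chapters 27, 28]{L}.

Let us also say what is not proved here. We do not extend $\Gamma_t$ to the whole of $\OO(\bx)_\nu$, and we do not show that it is monoidal. Nor do we settle the conjecture of \cite{HL1} that every real simple module is a cluster monomial; see \cite{Sa} for the acyclic case.

\smallskip
Here is an outline of the paper. Section~\ref{sec-setup} fixes the notation and states the results that we quote. Section~\ref{sec-SL2} illustrates the theorems for $SL(2)$. Theorems~\ref{ThmA}, \ref{ThmB} and \ref{ThmC} are proved in Sections~\ref{sec-basis}, \ref{sec-gauge} and \ref{sec-functor} respectively.

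\section{Setup}\label{sec-setup}

\subsection{Algebraic groups and bands}

Let $I$ be the vertex set of the Dynkin diagram and $n=|I|$. We write $i\sim j$ for adjacent vertices, $e_i,f_i$ for the Chevalley generators, and $\la=\sum_i\la^i\varpi_i$ for weights. The involution $i\mapsto i^*$ is defined by $w_0(\varpi_i)=-\varpi_{i^*}$. The lifts $\overline w$ are obtained from reduced words and from $\overline{s}_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$. The transposition $g\mapsto g^\top$ is the anti-automorphism which exchanges $e_i$ and $f_i$. It satisfies $\overline w^{\,\top}=\overline w^{\,-1}$. We denote by $V(\la)$ the simple $G$-module with highest weight vector $v_\la$.

As in \cite{FL}, we choose integers $\xi_i$ such that $\xi_j=\xi_i-1$ whenever $i\sim j$ and $s_i$ precedes $s_j$ in $c$. We let $m_i$ be the least $k\ge0$ with $c^k(\varpi_i)=w_0(\varpi_i)$. The standard description of the Auslander--Reiten quiver attached to $c$ gives
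\begin{equation}\label{eq-m}
2m_i-\xi_i=h-\xi_{i^*}.
\end{equation}
Note also that $|\xi_i-\xi_j|\le n-1<h$. Put $\VV=\{(i,2s-\xi_i)\mid i\in I,\ s\in\Z\}$. We call $r$ the \emph{height} of $(i,r)\in\VV$.

A band determines vectors
\[
\qq_{i,2s-\xi_i}(\bg)=g(s)^\top v_{\varpi_i}\in V(\varpi_i),\qquad (i\in I,\ s\in\Z),
\]
which satisfy $\qq_x(\bg\cdot g)=g^\top\qq_x(\bg)$. The gluing formulas of \cite[\S5.3]{FL} can be written as
\begin{equation}\label{eq-glue}
\qq_{i,2(s+k)-\xi_i}(\bg)=g(s)^\top\,\overline{c^k}\,v_{\varpi_i},\qquad (0\le k\le m_i).
\end{equation}
Indeed, they say that the two sides have the same coordinates on the extremal weight vectors. Since both sides are equivariant and $V(\varpi_i)$ is simple, all coordinates agree. We also recall from \cite[\S4.3]{FL} that $g(M)\in G$ and the elements
\[
A_s=g(s)g(s+1)^{-1}\in U(c^{-1})\oc,\qquad (M\le s<N),
\]
identify the variety of finite bands $B(G,c,M,N)$ with $G\times (U(c^{-1})\oc)^{N-M}$.

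\subsection{Canonical bases}\label{ssec-based}

Let $\ula=(\la_1,\ldots,\la_p)$ be a sequence of dominant weights. The module $X=V_\ula:=V(\la_1)\otimes\cdots\otimes V(\la_p)$ has a canonical basis $\bB(X)$, the specialization at $q=1$ of the basis of \cite[\S27.3]{L}. We denote by $\bB(X)^*=\{b^*\}$ the dual basis of $X^*$. We shall use the following properties.

\begin{itemize}
\item[(B1)] The elements of $\bB(X\otimes X')$ are labelled $b\diamond b'$, with $b\in\bB(X)$ and $b'\in\bB(X')$, and they are unitriangular combinations of the $b\otimes b'$. We have $b\diamond v_\la=b\otimes v_\la$ \cite[\S27.3]{L}.
\item[(B2)] Suppose that $\underline\mu$ is obtained from $\ula$ by replacing some consecutive terms by their sum. Then the Cartan embedding $V_{\underline\mu}\subset V_\ula$ maps $\bB(V_{\underline\mu})$ into $\bB(V_\ula)$ \cite[\S27.1, \S27.3]{L}.
\item[(B3)] Let $X[\ge\kappa]$ and $X[>\kappa]$ be the sums of the isotypic components of highest weight $\ge\kappa$ and $>\kappa$ respectively. Both are spanned by subsets of $\bB(X)$. The quotient $X[\ge\kappa]/X[>\kappa]$, with the induced basis, is a direct sum of copies of $(V(\kappa),\bB(V(\kappa)))$. The nonzero images of the elements of $\bB(X)$ in the space of coinvariants $X_G$ are distinct and form a basis \cite[\S27.1, \S27.2]{L}.
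\item[(B4)] For $b\in\bB(V(\la)\otimes V(\mu))$, the function
\[
g\mapsto b^*(g\wo v_\la\otimes gv_\mu)
\]
belongs to $\bB(G)$, and distinct $b$ give distinct functions. Every element of $\bB(G)$ is obtained in this way for suitable $\la$, $\mu$, $b$. This is \cite[\S25.2]{L}, since $\bB(G)$ is dual to the canonical basis of the modified enveloping algebra \cite{K2}.
\item[(B5)] The basis $\bB(G)$ is stable under transposition and under diagram automorphisms \cite{K1,K2}.
\end{itemize}
Note that $\wo v_\la$ is the element of lowest weight of $\bB(V(\la))$.

\subsection{Tensor product algebras}\label{ssec-T}

Let $T^\ula$ be Webster's tensor product algebra over $\C$ \cite[\S4]{W2}. It is a finite-dimensional graded algebra. It is spanned by diagrams made of red strands labelled $\la_1,\ldots,\la_p$ from left to right, and of black strands labelled by $I$ which may carry dots. We denote by $\TT^\ula=\bigoplus_\nu\TT^\ula_\nu$ its category of finite-dimensional modules, decomposed by weights.

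A \emph{word} $\bw$ is a sequence of black letters $i\in I$ and of the red letters $\la_1,\ldots,\la_p$, the latter appearing in this order. It gives an idempotent $e(\bw)\in T^\ula$. It also gives a vector $v(\bw)\in V_\ula$: start from $1\in V(0)$, read $\bw$ from left to right, apply $f_i$ for a black letter $i$, and tensor on the right with $v_\la$ for a red letter $\la$. These vectors span $V_\ula$.

\begin{itemize}
\item[(T1)] For $\sM\in\TT^\ula$ there is a unique $[\sM]\in V_\ula^*$ such that $[\sM](v(\bw))=\dim e(\bw)\sM$ for all $\bw$ \cite[\S4]{W2}. This gives a bijection between the simple modules and $\bB(V_\ula)^*$ \cite[\S8]{W1}.
\item[(T2)] The category $\TT^\ula$ carries a categorical $\g$-action by exact functors $\EE_i,\FF_i$, with $[\EE_i\sM]=[\sM]\circ f_i$ and $[\FF_i\sM]=[\sM]\circ e_i$. The module $\EE_i\sM$ is the sum of the $e(\bw)\sM$ over the words ending with $i$. The dot on the last strand gives the nilpotent endomorphism $y$ of $\EE_i$ which is part of this action \cite[\S4]{W2}.
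\item[(T3)] In the situation of (B2) we have $T^{\underline\mu}\simeq eT^\ula e$, where $e$ is the sum of the $e(\bw)$ over the words with no black letter between the merged red letters \cite[\S4]{W2}.
\end{itemize}

We also need two general facts about categorical actions, see \cite[\S5]{CR} and \cite[\S4]{R}. Let $\varepsilon:\FF_i\EE_i\to\mathrm{id}$ be the counit of adjunction and let $d\ge0$.
\begin{itemize}
\item[(T4)] On objects killed by $\EE_i$ whose weight $\sigma$ satisfies $\sigma^i=d$, we have $\EE_i^{(d)}\FF_i^{(d)}\simeq\mathrm{id}$. On objects killed by $\FF_i$ with $\sigma^i=-d$, we have $\FF_i^{(d)}\EE_i^{(d)}\simeq\mathrm{id}$.
\item[(T5)] If $\FF_i\sM=0$ and the weight $\sigma$ of $\sM$ satisfies $\sigma^i=-d$, then the morphisms $\varepsilon\circ\FF_i(y^k)$, $0\le k<d$, define an isomorphism $\FF_i\EE_i\sM\to\sM^{\oplus d}$.
\end{itemize}

\subsection{The category $\OO_\Z$}\label{ssec-O}

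We refer to \cite{HZ,KLLPW} for shifted Yangians. The simple objects $L(\Psi)$ of $\OO_\Z$ are labelled by their highest $\ell$-weights, which are the Laurent monomials $\Psi$ in variables $\Psi_{i,r}$, $(i,r)\in\VV$. Put
\[
Z_{j,r}=\Psi_{j,r}^{-1}\Psi_{j,r-2}^{-1}\prod_{k\sim j}\Psi_{k,r-1}.
\]
The $\ell$-character $\chi$ is an injective ring homomorphism on $K_0(\OO_\Z)$. The series $\chi(L(\Psi))$ is the product of $\Psi$ by a power series in the $Z_{j,r}$ with constant term $1$. Hence $[L(\Psi)][L(\Psi')]$ is the sum of $[L(\Psi\Psi')]$ and of simple classes with lower highest $\ell$-weights.

A \emph{parameter sequence} is a finite sequence $\bx=((i_1,r_1),\ldots,(i_p,r_p))$ in $\VV$ with $r_1\ge\cdots\ge r_p$. We write $V_\bx$, $T^\bx$, $\TT^\bx$ for the objects attached to $(\varpi_{i_1},\ldots,\varpi_{i_p})$, and we put
\[
\Psi_\bx=\prod_k\Psi_{i_k,r_k},\qquad \qq_\bx=\qq_{i_1,r_1}\otimes\cdots\otimes\qq_{i_p,r_p}.
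\]
Thus every $\varphi\in V_\bx^*$ gives a function $\varphi(\qq_\bx)\in R(G,c)$. Let $\OO(\bx)=\bigoplus_\nu\OO(\bx)_\nu$ be the category $\OO$ of the truncated shifted Yangians with parameters $\bx$. It is a full subcategory of $\OO_\Z$ closed under subquotients.

Let $a:\VV\to\Z_{\ge0}$ have finite support. Place a red letter $\varpi_{i_k}$ at height $r_k$ for each $k$, and $a_{j,r}$ black letters $j$ at height $r$ for each $(j,r)$. List these letters by decreasing height, with red letters first in case of equality, and call the resulting word $\bw(\bx,a)$. We write $Z^{(a)}=\prod Z_{j,r}^{a_{j,r}}/a_{j,r}!$.

The next theorem is the equivalence between $\OO(\bx)$ and modules over a parity KLRW algebra, with its effect on weight spaces. We read diagrams in the direction of decreasing spectral parameter.

\begin{Thm}[{\cite[\S5]{KTWWY}}]\label{thm-KTWWY}
Let $e_\bx$ be the sum of the distinct idempotents $e(\bw(\bx,a))$. Then $\OO(\bx)$ is equivalent to the category of finite-dimensional $e_\bx T^\bx e_\bx$-modules. The resulting quotient functor $p_\bx:\TT^\bx\to\OO(\bx)$ maps $\TT^\bx_\nu$ to $\OO(\bx)_\nu$ and satisfies
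\[
\chi(p_\bx\sM)=\Psi_\bx\sum_a\dim\bigl(e(\bw(\bx,a))\sM\bigr)\,Z^{(a)}.
\]
The highest $\ell$-weights of the simple objects of $\OO(\bx)$ are the products $\Psi^{(1)}\cdots\Psi^{(p)}$ with $L(\Psi^{(k)})\in\OO((i_k,r_k))$. Every simple object of $\OO_\Z$ belongs to some $\OO(\bx)$.
\end{Thm}

\begin{Thm}[\cite{KLLPW}]\label{thm-KLLPW}
The dictionary of \cite[\S8]{FL} extends to an isomorphism of algebras $R(G,c)\simeq\C\otimes K_0(\OO_\Z)$. For $x\in\VV$ and $\sM\in\TT^{(x)}$, it identifies the class of $p_{(x)}\sM$ with the function $[\sM](\qq_x)$.
\end{Thm}

The second assertion is the $G$-equivariance of this isomorphism on the fundamental subspaces $V(\varpi_i)$ which generate the ring. From now on we identify the two rings. By \cite[\S8.4]{FL}, the classes of the simple objects of $\CC_\Z$, or of its analogue for $Y(\g)=Y_0(\g)$, span $R(G,c)^G$. Therefore they are exactly the $G$-invariant elements of $\BB$. For the translation between the Yangian and the quantum affine settings, see \cite[\S1.1]{KLLPW}.

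\section{The case of $SL(2)$}\label{sec-SL2}

This section is an illustration and is not used in the proofs. A band for $SL(2)$ is a sequence of rows $(x_s,y_s)$ such that
\[
g(s)=\begin{pmatrix}x_s&y_s\\x_{s+1}&y_{s+1}\end{pmatrix}
\]
has determinant $1$ for all $s$. We drop the index $i$ and take $\xi=0$. The coordinates are classes of prefundamental modules, namely $x_s=[L(\Psi_{2s})]$ and $y_s=[L(\Psi_{2s-2}^{-1})]$.

The basis $\bB(G)$ consists of the monomials in the four matrix entries which do not involve both diagonal entries. Theorem~\ref{ThmA} says that for $a,b,d\ge0$
\[
y_s^a\,x_{s+1}^b\,x_s^d=[L(\Psi_{2s-2}^{-a}\Psi_{2s}^{d}\Psi_{2s+2}^{b})],\qquad
y_s^a\,x_{s+1}^b\,y_{s+1}^d=[L(\Psi_{2s-2}^{-a}\Psi_{2s}^{-d}\Psi_{2s+2}^{b})].
\]

For $p<s$, the invariant $\langle p,s\rangle=x_py_s-x_sy_p$ is the class of a Kirillov--Reshetikhin module of dimension $s-p$. In the gauge $g(t)=\wo$, rows $t$ and $t+1$ are $(0,-1)$ and $(1,0)$. Hence
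\[
\gamma_t(x_s)=\langle t,s\rangle,\qquad\gamma_t(y_s)=\langle t+1,s\rangle.
\]
Suppose that $s\ge t+3$, and consider the quadrilateral with vertices $t$, $t+1$, $s$, $s+1$. The diagonal entries of $g(s)$ go to its two diagonals, and the other two entries go to two opposite sides. So $\bB(G)$ is mapped to products of non-crossing chords. These are classes of simple finite-dimensional modules, in agreement with Theorem~\ref{ThmB}.

\section{The canonical basis of $R(G,c)$}\label{sec-basis}

\subsection{Simple classes as functions on bands}

\begin{Prop}\label{prop-ev}
Let $\bx$ be a parameter sequence. For every $\sM\in\TT^\bx$ we have
\[
[p_\bx\sM]=[\sM](\qq_\bx).
\]
Consequently, for $\varphi\in\bB(V_\bx)^*$ the function $\varphi(\qq_\bx)$ is either zero or the class of a simple object of $\OO(\bx)$, and all simple objects of $\OO(\bx)$ arise in this way.
\end{Prop}

\begin{proof}
For $\varphi\in V_\bx^*$, put
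\[
\chi_\bx(\varphi)=\Psi_\bx\sum_a\varphi\bigl(v(\bw(\bx,a))\bigr)Z^{(a)}.
\]
By (T1) and Theorem~\ref{thm-KTWWY} we have $\chi(p_\bx\sM)=\chi_\bx([\sM])$. Since $\chi$ is injective, it is enough to show that
\begin{equation}\label{eq-chi}
\chi(\varphi(\qq_\bx))=\chi_\bx(\varphi),\qquad(\varphi\in V_\bx^*).
\end{equation}
When $\bx$ has length one, this follows from Theorem~\ref{thm-KLLPW}.

For $r\in\Z$, the $f_j$ with $(j,r)\in\VV$ commute with each other. Consider the formal operators
\[
u_r=\exp\Bigl(\sum_{j\,:\,(j,r)\in\VV}Z_{j,r}f_j\Bigr),\qquad u_{\le r}=\cdots u_{r-2}\,u_{r-1}\,u_r .
\]
The series $\sum_av(\bw(\bx,a))Z^{(a)}$ is computed by letting $r$ decrease. At each step we tensor with the $v_{\varpi_{i_k}}$ such that $r_k=r$, and then we apply $u_r$. Since $u_r$ acts diagonally on tensor products, we obtain
\[
\sum_av(\bw(\bx,a))Z^{(a)}=u_{\le r_1}v_{\varpi_{i_1}}\otimes\cdots\otimes u_{\le r_p}v_{\varpi_{i_p}}.
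\]
Hence $\chi_\bx(\varphi_1\otimes\cdots\otimes\varphi_p)=\prod_k\chi_{((i_k,r_k))}(\varphi_k)$. As $\chi$ is multiplicative, (\ref{eq-chi}) holds for pure tensors, and therefore for all $\varphi$.

The last assertion follows from (T1). Indeed the quotient functor $p_\bx$ sends a simple module to a simple module or to zero, and every simple object of $\OO(\bx)$ is so obtained.
\end{proof}

\subsection{The two slices of a frame}

For $s\in\Z$ and $\la$ dominant we define two parameter sequences. The sequence $\bx_s^-(\la)$ contains $\la^i$ copies of $(i,2s-\xi_i)$ for each $i$, and $\bx_s^+(\la)$ contains $\la^i$ copies of $(i,2s+2m_i-\xi_i)$. By (\ref{eq-glue}), the corresponding vectors lie in the Cartan component $V(\la)$, and
\begin{equation}\label{eq-slices}
\qq_{\bx_s^-(\la)}=g(s)^\top v_\la,\qquad \qq_{\bx_s^+(\la)}=g(s)^\top\wo v_\la .
\end{equation}
By (\ref{eq-m}), we have $2m_i-\xi_i>-\xi_j$ for all $i,j$. So the concatenation
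\[
\bx_s(\la,\mu)=\bigl(\bx_s^+(\la),\,\bx_s^-(\mu)\bigr)
\]
is again a parameter sequence. The order of the factors is thus the one which appears in (B4), and this is the reason for Theorem~\ref{ThmA}.

For $M\le N$ we put
\[
\VV[M,N]=\{(i,2s-\xi_i)\mid i\in I,\ M\le s\le N+m_i\}.
\]

\subsection{Proof of Theorem~\ref{ThmA}}

We begin with (ii). Let $\beta\in\bB(G)$. By (B4) and (B5), there exist $\la$, $\mu$ and $b\in\bB(V(\la)\otimes V(\mu))$ such that
\begin{equation}\label{eq-beta}
\beta(g)=b^*(g^\top\wo v_\la\otimes g^\top v_\mu),\qquad(g\in G).
\end{equation}
Put $\bx=\bx_s(\la,\mu)$. By (B2), $b^*$ is the restriction to $V(\la)\otimes V(\mu)$ of an element $\varphi\in\bB(V_\bx)^*$. By (\ref{eq-slices}) we have $\pi_s^*(\beta)=\varphi(\qq_\bx)$. This function is not zero, so it belongs to $\BB$ by Proposition~\ref{prop-ev}. Thus $\pi_s^*(\bB(G))\subset\BB$. Since this subset spans $\pi_s^*(\C[G])$, no other element of $\BB$ lies in $\pi_s^*(\C[G])$.

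We now prove (i). Let $R'$ be the subalgebra generated by the coordinates of the vectors $\qq_x$ with $x\in\VV[M,N]$. By (\ref{eq-glue}) it is contained in $R(G,c,M,N)$. The previous paragraph shows that it contains $\pi_s^*(\C[G])$ for $M\le s\le N$. Hence $R'=R(G,c,M,N)$.

Sorting the factors of a monomial by decreasing height, we see that $R'$ is spanned by the functions $\varphi(\qq_\bx)$, where $\bx$ is a parameter sequence in $\VV[M,N]$ and $\varphi\in\bB(V_\bx)^*$. By Proposition~\ref{prop-ev}, $R(G,c,M,N)$ is therefore spanned by the classes of the simple objects of the categories $\OO(\bx)$ with $\bx$ in $\VV[M,N]$. \qed

\begin{Cor}
The objects of $\OO_\Z$ all of whose composition factors descend to truncations with parameters in $\VV[s,s]$ form a Serre subcategory which is stable under tensor products. Its Grothendieck ring, with the basis of simple classes, is isomorphic to the $\Z$-span of $\bB(G)$ with the basis $\bB(G)$. \qed
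\end{Cor}

\subsection{Highest $\ell$-weights}

Fix $s$. For $b_1\in\bB(V(\la))$ and $b_2\in\bB(V(\mu))$, define $\Psi^+(b_1)$ and $\Psi^-(b_2)$ by
\[
[L(\Psi^+(b_1))]=b_1^*(g(s)^\top\wo v_\la),\qquad [L(\Psi^-(b_2))]=b_2^*(g(s)^\top v_\mu).
\]
These are the simple classes of $\OO(\bx_s^+(\la))$ and $\OO(\bx_s^-(\mu))$. In other words, the $\Psi^+(b_1)$ and the $\Psi^-(b_2)$ run over the monomial crystals of $V(\la)$ and $V(\mu)$ attached to the two slices.

\begin{Prop}\label{prop-lweights}
Let $\beta$ be given by (\ref{eq-beta}) with $b=b_1\diamond b_2$. Then
\[
\pi_s^*(\beta)=[L(\Psi^+(b_1)\Psi^-(b_2))].
\]
\end{Prop}

\begin{proof}
By (B4) and Proposition~\ref{prop-ev}, the category $\OO(\bx_s(\la,\mu))$ has $\dim V(\la)\cdot\dim V(\mu)$ simple objects. By Theorem~\ref{thm-KTWWY}, their highest $\ell$-weights are the products $\Psi^+(b_1)\Psi^-(b_2)$. So these products are pairwise distinct.

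We thus have two labellings of these simple objects by pairs $(b_1,b_2)$, one by $b_1\diamond b_2$ and one by highest $\ell$-weights. Consider the square matrix which expresses the products $[L(\Psi^+(b_1))][L(\Psi^-(b_2))]$ in terms of simple classes. It is unitriangular for the first labelling by (B1), and for the second one by \S\ref{ssec-O}. In the expansion of the determinant of a unitriangular matrix, only the diagonal term is nonzero. Hence the two labellings coincide.
\end{proof}

\section{Gauge fixing}\label{sec-gauge}

\subsection{Injectivity}

\begin{Lem}\label{lem-dominant}
The multiplication map $(U(c^{-1})\oc)^k\to G$ is dominant if and only if $k\ge h+1$.
\end{Lem}

\begin{proof}
The source has dimension $nk$ and $\dim G=n(h+1)$. So it is enough to prove dominance for $k=h+1$. Put $U_j=\oc^{\,j}U(c^{-1})\oc^{\,-j}$, with Lie algebra $\mathfrak u_j$. We have to show that the multiplication $U_0\times\cdots\times U_h\to G$ is dominant.

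Write $c=s_{i_1}\cdots s_{i_n}$. The roots of $\mathfrak u_0$ are $\beta_l=s_{i_1}\cdots s_{i_{l-1}}(\alpha_{i_l})$, $1\le l\le n$. They are linearly independent. They also represent the orbits of $c$ on the roots, and each orbit has $h$ elements \cite[VI, \S1.11]{B}. Hence $\mathfrak u_h=\mathfrak u_0$ and
\[
\g=\mathfrak t\oplus\mathfrak u_0\oplus\cdots\oplus\mathfrak u_{h-1},
\]
where $\mathfrak t$ is the Cartan subalgebra. Choose root vectors $e_\alpha$, and write
\[
z=\sum_le_{-\beta_l}=z_1+\cdots+z_{h-1},\qquad(z_j\in\mathfrak u_j).
\]

For $\epsilon\in\C^*$, consider the point $(1,\exp(\epsilon z_1),\ldots,\exp(\epsilon z_{h-1}),1)$. Put $a_j=\exp(\epsilon z_1)\cdots\exp(\epsilon z_{j-1})$, so that $a_0=a_1=1$. After right translation, the image of the differential of the multiplication at this point is $\sum_{j=0}^h\mathrm{Ad}(a_j)\mathfrak u_j$. It contains the vectors
\[
\mathrm{Ad}(a_j)e_\alpha\quad(e_\alpha\in\mathfrak u_j,\ 0\le j<h),\qquad
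\epsilon^{-1}\bigl(\mathrm{Ad}(a_h)e_{\beta_l}-e_{\beta_l}\bigr)\quad(1\le l\le n).
\]
As $\epsilon\to0$ these tend to the root vectors $e_\alpha$ and to the brackets $[z,e_{\beta_l}]$. The component of $[z,e_{\beta_l}]$ in $\mathfrak t$ is a nonzero multiple of the coroot $\beta_l^\vee$. So the limits form a basis of $\g$, and the differential is surjective for small $\epsilon$.
\end{proof}

\begin{Cor}\label{cor-inj}
If $t\le M-h-1$, then $\gamma_t$ is injective on $R(G,c,M,N)$.
\end{Cor}

\begin{proof}
Replacing $\bg$ by $\bg\cdot g(t)^{-1}\wo$ does not change the $A_s$, and it replaces $g(M)$ by
\[
(A_tA_{t+1}\cdots A_{M-1})^{-1}\wo .
\]
The elements $A_t,\ldots,A_{N-1}$ can be chosen independently. By Lemma~\ref{lem-dominant}, the resulting map $B(G,c,t,N)\to B(G,c,M,N)$ is dominant.
\end{proof}

\subsection{From weight spaces to invariants}

Let $X=V_\ula$ and let $\nu$ be a weight. We say that a dominant weight $\la$ is \emph{large} if $\la+\nu$ is dominant and $f_i^{\la^i+1}X=0$ for all $i$. In that case we put
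\[
\kappa=\la+\nu,\qquad\mu=-w_0(\kappa),\qquad\widehat X=X\otimes V(\la)\otimes V(\mu).
\]
We regard $(X_\nu)^*$ as the space of linear forms on $X$ which vanish on the other weight spaces.

\begin{Lem}\label{lem-coinv}
Let $\la$ be large. For every $\varphi\in(X_\nu)^*$ there is a unique $G$-invariant linear form $\widehat\varphi$ on $\widehat X$ such that
\begin{equation}\label{eq-hat}
\widehat\varphi\bigl(\wo(u\otimes v_\la)\otimes v_\mu\bigr)=\varphi(u),\qquad(u\in X).
\end{equation}
If $\varphi\in\bB(X)^*$, then $\widehat\varphi\in\bB(\widehat X)^*$.
\end{Lem}

\begin{proof}
If $u$ has weight different from $\nu$, both sides of (\ref{eq-hat}) vanish. So we have to show that $u\mapsto\wo(u\otimes v_\la)\otimes v_\mu$ induces an isomorphism $X_\nu\to\widehat X_G$ which maps the canonical basis of $X_\nu$ onto the basis of $\widehat X_G$ given by (B3).

Put $X'=X\otimes V(\la)$ and $\overline{X'}=X'[\ge\kappa]/X'[>\kappa]$. The weight spaces $X'_\kappa$ and $X'_{w_0(\kappa)}$ lie in $X'[\ge\kappa]$. The module $X'[>\kappa]\otimes V(\mu)$ has no coinvariants. Hence our map is the composition
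\[
X_\nu\xrightarrow{\ -\otimes v_\la\ }\overline{X'}_\kappa\xrightarrow{\ \wo\ }\overline{X'}_{w_0(\kappa)}\xrightarrow{\ -\otimes v_\mu\ }\widehat X_G .
\]

Let $\mathfrak n^-$ be the Lie algebra generated by the $f_i$. As a module over $\mathfrak n^-$, $V(\la)$ is generated by $v_\la$ with the relations $f_i^{\la^i+1}v_\la=0$. Therefore $u\mapsto u\otimes v_\la$ identifies $X/\sum_if_i^{\la^i+1}X=X$ with $X'/\mathfrak n^-X'$. The space of weight $\kappa$ in this quotient is $\overline{X'}_\kappa$. So the first map is an isomorphism. It sends basis vectors to basis vectors by (B1).

By (B3), $\overline{X'}$ is a direct sum of copies of $V(\kappa)$ with their canonical bases. Hence the second map is also an isomorphism which sends basis vectors to basis vectors.

Since $V(\mu)\simeq V(\kappa)^*$, the third map is an isomorphism. By (B1), it sends each basis vector to the image of an element of $\bB(\widehat X)$. This image is not zero, so it is a basis vector of $\widehat X_G$.
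\end{proof}

\subsection{Proof of Theorem~\ref{ThmB}}\label{ssec-proofB}

Let $\bx$ be a parameter sequence in $\VV[M,N]$ and let $t\le M-h-1$. Put $X=V_\bx$, fix a weight $\nu$, and choose $\la$, $\mu$ as above. The heights in $\bx$ are at least $2M-\max_i\xi_i$. By (\ref{eq-m}), the heights in $\bx_t(\la,\mu)$ are at most $2t+h-\min_i\xi_i$, which is smaller. So
\[
\widehat\bx=\bigl(\bx,\ \bx_t(\la,\mu)\bigr)
\]
is a parameter sequence. By (\ref{eq-slices}), the vector $\qq_{\widehat\bx}$ lies in the submodule $\widehat X\subset V_{\widehat\bx}$.

Given a band $\bg$, put $a=g(t)^\top$ and
\[
u=\qq_\bx\bigl(\bg\cdot g(t)^{-1}\wo\bigr)=\wo^{-1}a^{-1}\qq_\bx(\bg).
\]
Then
\[
\qq_{\widehat\bx}(\bg)=\qq_\bx(\bg)\otimes a\wo v_\la\otimes av_\mu=a\cdot\bigl(\wo(u\otimes v_\la)\otimes v_\mu\bigr).
\]
Let $\varphi\in(X_\nu)^*$. Applying the invariant form $\widehat\varphi$ and using (\ref{eq-hat}), we obtain
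\begin{equation}\label{eq-gauge}
\widehat\varphi(\qq_{\widehat\bx})=\gamma_t\bigl(\varphi(\qq_\bx)\bigr).
\end{equation}

Now let $f\in\BB\cap R(G,c,M,N)$. By the proof of Theorem~\ref{ThmA}(i), we have $f=\varphi(\qq_\bx)$ for some $\bx$ in $\VV[M,N]$ and some $\varphi\in\bB(V_\bx)^*$, of weight $\nu$ say. By Lemma~\ref{lem-coinv} and (B2), $\widehat\varphi$ is the restriction to $\widehat X$ of an element of $\bB(V_{\widehat\bx})^*$. By (\ref{eq-gauge}) and Proposition~\ref{prop-ev}, $\gamma_t(f)$ is zero or belongs to $\BB$. It is not zero by Corollary~\ref{cor-inj}. Being $G$-invariant, it is the class of a simple object of $\CC_\Z$. \qed

\subsection{Multiplicities and transfer matrices}

For a simple object $L$ of $\OO_\Z$ and $t$ sufficiently negative, we denote by $L^{(t)}$ the simple object of $\CC_\Z$ with class $\gamma_t([L])$.

\begin{Cor}\label{cor-mult}
Let $L_1,\ldots,L_p$ be simple objects of $\OO_\Z$ with classes in $R(G,c,M,N)$, and let $t\le M-h-1$. Then $L\mapsto L^{(t)}$ is a bijection, preserving multiplicities, from the composition factors of $L_1\otimes\cdots\otimes L_p$ to those of $L_1^{(t)}\otimes\cdots\otimes L_p^{(t)}$. In particular, $L_1$ is real if and only if $L_1^{(t)}$ is real.
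\end{Cor}

\begin{proof}
By Theorem~\ref{ThmA}(i), the classes of the composition factors lie in $R(G,c,M,N)$. We apply the injective ring homomorphism $\gamma_t$.
\end{proof}

So results on $\CC_\Z$ which can be stated in terms of multiplicities carry over to $\OO_\Z$. For example, the multiplicities in $\OO_\Z$ are among those computed by Nakajima's algorithm \cite{N}. By Hernandez's theorem \cite{H}, a tensor product of simple objects of $\OO_\Z$ is simple as soon as the products of any two of its factors are simple.

\begin{Cor}\label{cor-transfer}
Let $s\in\Z$ and $k\ge h+1$. The map
\[
\beta\mapsto\beta\bigl(A_sA_{s+1}\cdots A_{s+k-1}\wo^{-1}\bigr)
\]
is an injective homomorphism $\C[G]\to\C\otimes K_0(\CC_\Z)$. It sends every $\beta\in\bB(G)$ to the class of a simple module $L_{s,k}(\beta)$.
\end{Cor}

\begin{proof}
Put $A=A_s\cdots A_{s+k-1}=g(s)g(s+k)^{-1}$. The involution $\sigma(g)=\wo^{-1}g^{-1}\wo$ is the composition of the transposition with the diagram automorphism $i\mapsto i^*$. So it preserves $\bB(G)$ by (B5). Since $A\wo^{-1}=\sigma(A^{-1}\wo)$, our map is
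\[
\beta\mapsto\gamma_s\bigl(\pi_{s+k}^*(\beta\circ\sigma)\bigr).
\]
We conclude by Theorems~\ref{ThmA} and \ref{ThmB}.
\end{proof}

This gives a closed formula for the ordinary characters of these modules. The minors $\Delta_{\varpi_i,\varpi_i}$ are coordinates on $U(c^{-1})\oc$, and $\Delta_{\varpi_i,\varpi_i}(A_s)$ is the class of a fundamental module \cite[\S6.1, \S8.4]{FL}. For $z$ in the maximal torus, let $A(z)$ be the point of $U(c^{-1})\oc$ whose coordinates are the values at $z$ of the characters of the fundamental $U_q(\widehat\g)$-modules. Taking characters is a ring homomorphism, so
\[
\mathrm{ch}\,L_{s,k}(\beta)(z)=\beta\bigl(A(z)^k\,\wo^{-1}\bigr).
\]
In particular, for every $\beta\in\bB(G)$ and $k\ge h+1$, the right-hand side is a nonnegative integer combination of irreducible characters of $G$.

\section{The gauge fixing functor}\label{sec-functor}

In this section $\bx$ is a parameter sequence in $\VV[M,N]$, $\nu$ is a weight, and $t\le M-h-1$. We prove Theorem~\ref{ThmC} for every such $t$, by lifting each of the three maps in the proof of Lemma~\ref{lem-coinv}.

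We call a functor an \emph{embedding} if it is exact and fully faithful, and its essential image is closed under subquotients. Let $\cA$ be equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. Its centre is the algebra of endomorphisms of the identity functor. We denote by $\cA^\circ$ the full subcategory of objects on which the centre acts semisimply, that is, which are killed by its nilpotent elements. This subcategory is closed under subquotients and is preserved by equivalences.

\subsection{Adding a red strand}

\begin{Lem}\label{lem-red}
Let $\ula$ be a sequence of dominant weights and let $\eta$ be a dominant weight. There is an equivalence $\sM\mapsto\sM^{\eta}$ between
\begin{itemize}
\item[(a)] the category of $\sM\in\TT^\ula$ such that $y^{\eta^i}=0$ on $\EE_i\sM$ for all $i$, and
\item[(b)] the category of modules in $\TT^{(\ula,\eta)}$ which are killed by all the $\EE_i$.
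\end{itemize}
It adds $\eta$ to the weights, and $[\sM^\eta](u\otimes v_\eta)=[\sM](u)$ for $u\in V_\ula$.
\end{Lem}

\begin{proof}
Let $J\subset T^\ula$ be the ideal generated by the straight diagrams whose last strand is black, labelled by some $i$, and carries $\eta^i$ dots. Let $J'\subset T^{(\ula,\eta)}$ be the ideal generated by the $e(\bw)$ such that $\bw$ ends with a black letter. Then (a) and (b) are the categories of modules over $T^\ula/J$ and $T^{(\ula,\eta)}/J'$.

Adding a red strand on the right defines a homomorphism $T^\ula\to T^{(\ula,\eta)}/J'$. One of the defining relations says that the double crossing of a black strand $i$ with a red strand $\eta$ equals $\eta^i$ dots on the black strand. So this homomorphism kills $J$.

Conversely, consider a diagram of $T^{(\ula,\eta)}$. If no black strand ever passes to the right of the last red strand, erase this red strand. Otherwise, send the diagram to zero. The only defining relation which involves diagrams of both kinds is the double crossing relation just recalled, and it holds modulo $J$. We get a homomorphism $T^{(\ula,\eta)}/J'\to T^\ula/J$, which is inverse to the previous one.

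The formula for $[\sM^\eta]$ follows from (T1).
\end{proof}

\subsection{From highest to lowest weight objects}

Let $\TT=\TT^\ula$ and let $\kappa$ be dominant. Let $\TT^{\rm hi}_\kappa$ be the subcategory of $\TT_\kappa$ killed by all the $\EE_i$. Let $\TT^{\rm lo}_{w_0(\kappa)}$ be the subcategory of $\TT_{w_0(\kappa)}$ killed by all the $\FF_i$. Both are Serre subcategories, so each is the module category of a finite-dimensional algebra.

\begin{Lem}\label{lem-w0}
There is an equivalence $\Phi:\TT_\kappa^{\rm hi}\to\TT^{\rm lo}_{w_0(\kappa)}$ such that $[\Phi\sM](\wo v)=[\sM](v)$ for $v\in V_\ula$.
\end{Lem}

\begin{proof}
Let $G$ act on $V_\ula^*$ by $(g\cdot\varphi)(v)=\varphi(g^\top v)$. By (T2), the functors $\EE_i$ and $\FF_i$ act on classes as $e_i$ and $f_i$.

Let $\cS\subset\TT$ be the full subcategory of modules $\sM$ with the following property: every module obtained from $\sM$ by a (possibly empty) composition of functors $\EE_i,\FF_i$ is supported on the weights of $V(\kappa)$. This is a Serre subcategory stable under the $\EE_i$ and $\FF_i$.

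Since $\kappa+\alpha_i$ is not a weight of $V(\kappa)$, we have $\cS_\kappa\subset\TT_\kappa^{\rm hi}$. Conversely, the class of a nonzero object of $\TT^{\rm hi}_\kappa$ generates a copy of $V(\kappa)$. As a nonzero module has a nonzero class, this object lies in $\cS$. Hence $\cS_\kappa=\TT^{\rm hi}_\kappa$, and likewise $\cS_{w_0(\kappa)}=\TT^{\rm lo}_{w_0(\kappa)}$.

Let $\sigma$ be an extremal weight of $V(\kappa)$ with $d=\sigma^i\ge0$. Neither $\sigma+\alpha_i$ nor $s_i(\sigma)-\alpha_i$ is a weight of $V(\kappa)$. By (T4), $\FF_i^{(d)}:\cS_\sigma\to\cS_{s_i(\sigma)}$ is an equivalence. It acts on classes as $f_i^{(d)}$, which on these vectors coincides with $\overline s_i$. Composing along a reduced word for $w_0$, we get an equivalence $\Phi$ with $[\Phi\sM]=\wo\cdot[\sM]$. Since $\wo^\top=\wo^{-1}$, this is the stated formula.
\end{proof}

\begin{Lem}\label{lem-dots}
Let $\mu=-w_0(\kappa)$ and $\sM\in(\TT^{\rm lo}_{-\mu})^\circ$. Then $y^{\mu^i}=0$ on $\EE_i\sM$ for all $i$.
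\end{Lem}

\begin{proof}
Put $d=\mu^i$. The isomorphism of (T5) is natural. So there are elements $z_0,\ldots,z_{d-1}$ of the centre of $\TT^{\rm lo}_{-\mu}$ such that
\[
\varepsilon\circ\FF_i(y^d)=\sum_{k<d}z_k\circ\varepsilon\circ\FF_i(y^k).
\]
By adjunction, on $\EE_i\sM$ we have
\begin{equation}\label{eq-minpoly}
y^d=\sum_{k<d}\EE_i(z_k)\,y^k,\qquad(\sM\in\TT^{\rm lo}_{-\mu}).
\end{equation}
Let $\sL$ be a simple object of $\TT^{\rm lo}_{-\mu}$. The $z_k$ act on it by scalars. By (T5) and adjunction, the endomorphisms $1,y,\ldots,y^{d-1}$ of $\EE_i\sL$ are linearly independent. Hence (\ref{eq-minpoly}) gives the minimal polynomial of $y$ on $\EE_i\sL$. Since $y$ is nilpotent, all these scalars are zero.

Thus the $z_k$ kill every simple object, so they are nilpotent. They therefore vanish on $(\TT^{\rm lo}_{-\mu})^\circ$, and the lemma follows from (\ref{eq-minpoly}).
\end{proof}

\subsection{Proof of Theorem~\ref{ThmC}}

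Put $X=V_\bx$. Choose $\la$ large, and such that moreover $y^{\la^i}=0$ on $\EE_i\sM$ for all $i$ and all $\sM\in\TT^\bx$. This is possible because the dots are nilpotent in $T^\bx$. Define $\kappa$, $\mu$, $\widehat X$ and $\widehat\bx$ as in Section~\ref{sec-gauge}. Let $\TT'$ and $\widehat\TT$ be the categories attached to the sequences of weights $(\varpi_{i_1},\ldots,\varpi_{i_p},\la)$ and $(\varpi_{i_1},\ldots,\varpi_{i_p},\la,\mu)$.

\smallskip
We first construct the functor for tensor product algebras. Lemmas~\ref{lem-red} and \ref{lem-w0} give equivalences
\[
\TT^\bx_\nu\xrightarrow{\ \sim\ }(\TT')^{\rm hi}_\kappa\xrightarrow{\ \Phi\ }(\TT')^{\rm lo}_{-\mu}.
\]
They map $(\TT^\bx_\nu)^\circ$ onto $((\TT')^{\rm lo}_{-\mu})^\circ$. By Lemma~\ref{lem-dots}, we can apply Lemma~\ref{lem-red} with $\eta=\mu$ to the objects of the latter category. We obtain an embedding
\[
\GG:(\TT^\bx_\nu)^\circ\to\widehat\TT_0,\qquad\GG\sM=\bigl(\Phi(\sM^\la)\bigr)^\mu .
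\]
The module $\GG\sM$ has weight $0$ and is killed by all the $\EE_i$, so its class is $G$-invariant. Moreover, for $u\in X$,
\[
[\GG\sM]\bigl(\wo(u\otimes v_\la)\otimes v_\mu\bigr)=[\Phi(\sM^\la)]\bigl(\wo(u\otimes v_\la)\bigr)=[\sM^\la](u\otimes v_\la)=[\sM](u).
\]
Hence $[\GG\sM]=\widehat{[\sM]}$, in the notation of Lemma~\ref{lem-coinv}.

\smallskip
Next we pass to Yangians. By (T3), $\widehat\TT$ is the quotient of $\TT^{\widehat\bx}$ by the Serre subcategory of modules killed by an idempotent $e$. By (T1), the class of such a module vanishes on $\widehat X$, hence on $\qq_{\widehat\bx}$. By Proposition~\ref{prop-ev}, such a module is killed by $p_{\widehat\bx}$. Therefore $p_{\widehat\bx}$ factors through a quotient functor
\[
\widehat p:\widehat\TT\to\OO(\widehat\bx),
\]
which satisfies $[\widehat p\,\sM']=[\sM'](\qq_{\widehat\bx})$. Using (\ref{eq-gauge}), we get
\begin{equation}\label{eq-class}
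[\widehat p\,\GG\sM]=\gamma_t\bigl([p_\bx\sM]\bigr),\qquad(\sM\in(\TT_\nu^\bx)^\circ).
\end{equation}
By Corollary~\ref{cor-inj}, it follows that $\widehat p\,\GG\sM=0$ if and only if $p_\bx\sM=0$. Let $\cA$ be the quotient of $(\TT^\bx_\nu)^\circ$ by the Serre subcategory of these modules.

In a Serre quotient, the spaces of morphisms are direct limits of spaces of morphisms from subobjects to quotient objects, and every subobject lifts to the original category. Thus an embedding induces an embedding of Serre quotients, provided that the Serre subcategory of the source is the preimage of that of the target. Applying this to the inclusion $(\TT^\bx_\nu)^\circ\subset\TT^\bx_\nu$ and to $\GG$, we obtain two embeddings
\[
\OO(\bx)_\nu\longleftarrow\cA\longrightarrow\OO(\widehat\bx)_0 .
\]

The essential image of the left one contains $\OO(\bx)_\nu^\circ$. Indeed, write $T=T^\bx_\nu$, and let $\mathsf N$ be an $e_\bx Te_\bx$-module killed by the nilpotent central elements. If $z$ is a nilpotent central element of $T$, then $ze_\bx$ is a nilpotent central element of $e_\bx Te_\bx$. So $z$ kills
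\[
\sM=Te_\bx\otimes_{e_\bx Te_\bx}\mathsf N .
\]
Hence $\sM\in(\TT_\nu^\bx)^\circ$, and $p_\bx\sM\simeq\mathsf N$.

We thus get an embedding $\Gamma_t:\OO(\bx)_\nu^\circ\to\OO(\widehat\bx)_0$, which induces $\gamma_t$ on classes by (\ref{eq-class}). The objects of $\OO(\widehat\bx)_0$ are modules of finite length over $Y_0(\g)=Y(\g)$. By Theorem~\ref{ThmB}, the composition factors of $\Gamma_t(\mathsf N)$ are finite-dimensional. Hence $\Gamma_t(\mathsf N)$ is finite-dimensional. \qed

\begin{Cor}
Every highest $\ell$-weight module in $\OO(\bx)$ has the same lattice of submodules as a finite-dimensional $Y(\g)$-module. Moreover, for non-isomorphic simple objects $L$, $L'$ of $\OO(\bx)_\nu$, the functor $\Gamma_t$ induces an injection
\[
\mathrm{Ext}^1_{\OO(\bx)}(L,L')\longrightarrow\mathrm{Ext}^1_{Y(\g)}(\Gamma_tL,\Gamma_tL').
\]
\end{Cor}

\begin{proof}
Highest $\ell$-weight modules, and non-split extensions of $L$ by $L'$, have only scalar endomorphisms. So they belong to $\OO(\bx)_\nu^\circ$, and Theorem~\ref{ThmC} applies.
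\end{proof}

\end{document}
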